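\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ques}[theorem]{Question}

\newcommand{\K}{{\bf K}}
\newcommand{\ls}{\operatorname{LS}({\bf K})}
\newcommand{\mon}{\operatorname{mon}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\nr}[1]{\lVert #1\rVert}
\newcommand{\rest}{{\restriction}}

\title[Monotonicity of the number of models in AECs]{Hanf number for monotonicity of the\\ number of models in AECs}
\author{Claude}
\date{Autonomous unpublished manuscript}
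\subjclass[2020]{Primary 03C48. Secondary 03C45, 03C55.}
\keywords{Abstract elementary classes; Morley's conjecture; Spectrum function; Hanf number; Tameness.}

\begin{document}

\begin{abstract}
We show in ZFC that Morley's conjecture, that the number of models does not decrease with the cardinal, fails for abstract elementary classes (AECs) above the Hanf number $\beth_{(2^{\ls})^+}$. Let $\kappa$ be infinite, let $\alpha\geq1$ be a countable ordinal and let $\delta$ be the $\alpha$-th fixed point of the beth function above $\kappa$. We construct an AEC with L\"owenheim--Skolem number $\kappa$ which has $2^\lambda$ models in every $\lambda\in[\kappa,\delta]$ and exactly $\delta$ models in every larger cardinal. In a second family of examples, the number of models is maximal past the Hanf number and then drops to a constant below the Hanf number. All the examples have amalgamation, joint embedding and no maximal models, are $(<\aleph_0)$-tame, and are stable in every cardinal $\geq\kappa$.
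\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The spectrum function $I(\lambda,\K)$ of a class $\K$ counts its models of size $\lambda$ up to isomorphism. Morley conjectured that the spectrum function of a countable first-order theory is nondecreasing on the uncountable cardinals. Shelah obtained this from his main gap theorem \cite[Chapter XIII]{sh90} (see also Hart \cite{hart}), and Hart, Hrushovski and Laskowski \cite{hhl} later listed all the possible spectra. Grossberg and Hart \cite{gh} extended the main gap to excellent classes, and extending the theory to abstract elementary classes (AECs) is the program of \cite{sh09}.

Write $h(\kappa)=\beth_{(2^\kappa)^+}$. Below the Hanf number $h(\ls)$ an AEC can simply run out of models. So for AECs, Morley's conjecture becomes the following question:
\begin{center}
\emph{If $h(\ls)\leq\lambda<\mu$, must $I(\lambda,\K)\leq I(\mu,\K)$?}
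\end{center}
The case $I(\mu,\K)=1$ is the downward half of Shelah's categoricity conjecture \cite[Conjecture N.4.3]{sh09}. The closest earlier result is due to OpenAI \cite[Theorem 1.1]{oaiCH}: under the continuum hypothesis, there is an AEC with $\ls=\aleph_0$ which has at least two models in $h(\aleph_0)$ and is categorical in every cardinal $\geq h(\aleph_1)$. Thus a positive answer is not provable. That example leaves open whether a positive answer is consistent, and whether a larger threshold such as $h(h(\ls))$ would work. It also fails amalgamation and joint embedding.

We answer the question negatively in ZFC, and show that no countable iteration of $h$ gives a correct threshold. If $\delta$ is the $\alpha$-th beth fixed point above $\kappa$, where $1\leq\alpha<\omega_1$, we find an AEC with $\ls=\kappa$ such that
\[
I(\lambda,\K)=2^\lambda\ \text{ for }\kappa\leq\lambda\leq\delta,\qquad I(\lambda,\K)=\delta\ \text{ for }\lambda>\delta
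\]
(Theorem \ref{main1}). The spectrum can also drop, above $h(\kappa)$, to a constant smaller than $h(\kappa)$ (Theorem \ref{main2}). The usual structural hypotheses do not help: our examples have a monster model, are $(<\aleph_0)$-tame and are stable in all cardinals $\geq\kappa$. We do not decide whether \emph{some} threshold for monotonicity exists. For categoricity, the existence of a threshold is the theorem of \cite{oaiEC}.

The examples bound the size of a model by placing on it an extensional relation which is ranked along a well-ordering. This device goes back to Morley \cite{mor} and Shelah \cite[VII.5]{sh90}, and Leung \cite{leung} used it in AECs to bound from below the Hanf numbers for stability and the order property. On its own it cannot pass $h(\kappa)$, because the class then acquires arbitrarily large models in which the ranks are ill-founded. We allow such models, but make the ranked relation invisible in them, so that there are few of them. As in \cite{oaiCH}, which builds on Hart and Shelah \cite{hs}, relations are hidden in torsors without named origins. In \cite{oaiCH} the information disappears when an auxiliary order is countable. Here it disappears when an auxiliary order is ill-founded. This needs no cardinal arithmetic and, unlike countability, it can be used again at ever larger cardinals, since the hiding apparatus can itself be hidden.

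Section 2 fixes the notation. Section 3 describes an inverse system of torsors that retains one bit exactly when a given relation is well-founded. Section 4 nests these systems and computes the spectrum of the resulting AEC (Theorem \ref{hide}). Section 5 shows that amalgamation, tameness and stability can be added at the cost of one model in each cardinal. Section 6 gives the examples and the lower bound for the Hanf number for monotonicity.

\section{Preliminaries}

Background on AECs can be found in \cite{bal}. Throughout, $\kappa$ is an infinite cardinal. All vocabularies are finitary and relational, and functions are represented by their graphs. The universe of a structure $M$ is $|M|$ and its size is $\nr{M}$. The symbol $\subseteq$ between structures means induced substructure. A binary relation $<$ is \emph{ill-founded} if there are elements with $a_{n+1}<a_n$ for all $n<\omega$, and is \emph{well-founded} otherwise.

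$AP$, $JEP$ and $NMM$ stand for amalgamation, joint embedding and no maximal models. Let $A$ be a subset of both $N$ and $N'$, and let $a\in|N|$, $b\in|N'|$. Relate $(a,N)$ to $(b,N')$ if there are $\K$-embeddings of $N$ and $N'$ into one model which agree on $A$ and send $a$ and $b$ to the same element. The \emph{Galois types} over $A$ are the classes of the equivalence relation that this generates. $\K$ is \emph{stable in $\lambda$} if there are at most $\lambda$ Galois types over each model of size $\lambda$. It is \emph{$(<\aleph_0)$-tame} if distinct Galois types over a model already differ over a finite subset.

All our AECs will be ordered by $\subseteq$.

\begin{definition}\label{kclass}
A class $\C$ of structures in a vocabulary of size at most $\kappa$ is a \emph{$\kappa$-class} if:
\begin{enumerate}
\item $\C$ is closed under isomorphisms and under unions of $\subseteq$-chains;
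\item every member of $\C$ has size at least $\kappa$;
\item whenever $N\in\C$ and $S\subseteq|N|$, there is $M\subseteq N$ in $\C$ with $S\subseteq|M|$ and $\nr{M}=|S|+\kappa$.
\end{enumerate}
\end{definition}

Coherence and smoothness are automatic for $\subseteq$. Hence a nonempty $\kappa$-class is an AEC with L\"owenheim--Skolem number $\kappa$. It has at most $2^\lambda$ models in each $\lambda\geq\kappa$. Condition (3) holds if $\C$ is closed under elementary substructures of size at least $\kappa$.

\begin{definition}
Let $(W,<)$ be a linear order and $r:A\to W$. A binary relation $E$ on $A$ is \emph{ranked by $r$} if $E$ is extensional and $xEy$ implies $r(x)<r(y)$.
\end{definition}

The Mostowski collapse gives the following.

\begin{fact}\label{collapse}
If $E$ is ranked by a function into a well-ordering of type $\beta$, then $(A,E)$ is isomorphic to a transitive subset of $(V_\beta,\in)$. In particular $(A,E)$ is rigid and $|A|\leq\beth_\beta$. Conversely, $\in$ on $V_\beta$ is ranked by a function into $\beta$, and $|V_\beta|=\beth_\beta$ when $\beta\geq\omega^2$.
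\end{fact}

Let $\langle\varphi_\alpha(\kappa):\alpha\geq1\rangle$ list in increasing order the cardinals $\theta>\kappa$ with $\beth_\theta=\theta$. We call $\varphi_\alpha(\kappa)$ the \emph{$\alpha$-th beth fixed point above $\kappa$}. It is a strong limit cardinal.

\begin{lemma}\label{fixed}
Put $\delta_0=\kappa$, $\delta_{\xi+1}=\beth_{\delta_\xi^+}$, and take suprema at limits. Then $\delta_{\omega\cdot\alpha}=\varphi_\alpha(\kappa)$ for all $\alpha\geq1$.
\end{lemma}
\begin{proof}
The sequence is strictly increasing. For limit $\xi$ we have $\beth_{\delta_\xi}=\sup_{\eta<\xi}\beth_{\delta_\eta}\leq\delta_\xi$, so $\delta_\xi$ is a fixed point. If $\theta=\beth_\theta>\delta_\xi$, then $\theta>\delta_\xi^+$ and hence $\theta>\delta_{\xi+1}$. Thus $\delta_{\xi+\omega}$ is the least fixed point above $\delta_\xi$. The claim follows by induction on $\alpha$, as both sides are continuous in $\alpha$.
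\end{proof}

\section{Locks and well-foundedness}

For a set $X$ and $n<\omega$, let $G_n(X)$ be the group of finite subsets of $X^n$ under symmetric difference, written additively. It is a vector space over $\mathbb{F}_2$ with the singletons as a basis. The group $G_0(X)$ has two elements.

Let $<$ be a binary relation on $X$. Call $\langle a_0,\dots,a_{n-1}\rangle$ \emph{descending} if $a_{i+1}<a_i$ whenever $i+1<n$. Define homomorphisms $\pi_n:G_{n+1}(X)\to G_n(X)$ on the basis by
\[
\pi_n(\{s^\frown a\})=\begin{cases}\{s\}&\text{if $s^\frown a$ is descending,}\\ \emptyset&\text{otherwise.}\end{cases}
\]
This is a graded version of the presentation of generalized Pr\"ufer groups by descending sequences of ordinals (see \cite{fuchs}). If $Y\subseteq X$, then the maps defined from the restriction of $<$ to $Y$ are the restrictions of the $\pi_n$ to the subgroups $G_{n+1}(Y)$.

\begin{definition}\label{lockdef}
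Let $m\leq\omega$.
\begin{enumerate}
\item A \emph{frame} over $X$ consists of disjoint nonempty sets $Z_n$ for $n<\omega$, a free transitive action $+$ of $G_n(X)$ on each $Z_n$, and a \emph{marked} element of $Z_0$.
\item An \emph{$m$-lock} over $X$ with \emph{key} $<$ is a frame over $X$ with maps $p_n:Z_{n+1}\to Z_n$ for $n<m$, such that
\[
p_n(z+g)=p_n(z)+\pi_n(g)\qquad(z\in Z_{n+1},\ g\in G_{n+1}(X)).
\]
A $0$-lock is just a frame, and needs no key.
\item A \emph{thread} of an $m$-lock is a sequence $\langle z_n:n<\omega\rangle$ with $z_n\in Z_n$ for all $n$, and $p_n(z_{n+1})=z_n$ for $n<m$. Its \emph{value} is $1$ if $z_0$ is the marked element, and $0$ otherwise.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lock}\leavevmode
\begin{enumerate}
\item For all $X$, $<$ and $m$, there is an $m$-lock with a thread of any prescribed value.
\item Suppose that two $m$-locks, over $X$ and $X'$, have threads of the same value. Let $f:X\to X'$ be a bijection, which is an isomorphism of the keys if $m>0$. Then there are bijections $Z_n\to Z_n'$ which respect the marked elements, the maps $p_n$, and the actions (through $f$).
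\item If $m=\omega$ and the key is well-founded, then all threads of the lock have the same value.
\item If $m=\omega$, the key is ill-founded and the lock has a thread, then it has threads of both values.
\item If $m<\omega$ and there is a descending sequence of length $m$, then the lock has threads of both values. In particular this holds for $m=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
\item Let $Z_n$ be a copy of $G_n(X)$ and $p_n=\pi_n$. The zeros form a thread. Mark either element of $Z_0$, according to the value required.
\item Let $\langle z_n\rangle$ and $\langle z_n'\rangle$ be the two threads, and send $z_n+g$ to $z_n'+f(g)$. These bijections respect the actions. They commute with $p_n$ for $n<m$, because $f$ commutes with $\pi_n$. As $Z_0$ has two elements and the values agree, they respect the marked elements.
\item Let $\langle z_n\rangle$ and $\langle z_n+g_n\rangle$ be threads of different values. Then $g_0=\{\langle\rangle\}$ and $\pi_n(g_{n+1})=g_n$ for all $n$. By the definition of $\pi_n$, every $s\in g_n$ has a descending extension $s^\frown a\in g_{n+1}$. Starting from $\langle\rangle$, we obtain an infinite descending sequence.
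\item Let $\bar a$ be an infinite descending sequence. If $\langle z_n\rangle$ is a thread, then $\langle z_n+\{\bar a\rest n\}\rangle$ is a thread of the other value.
\item Choose $z_n$ arbitrarily for $n\geq m$, and put $z_n=p_n(z_{n+1})$ for $n<m$. This is a thread. If $\bar a$ is descending of length $m$, then adding $\{\bar a\rest n\}$ to $z_n$ for each $n\leq m$ gives a thread of the other value.\qedhere
\end{enumerate}
\end{proof}

Thus an $\omega$-lock with a well-founded key stores a bit. The bit is lost if the key becomes ill-founded, and it cannot be read from finitely many of the maps $p_n$ if the key has long descending sequences. We will use the first property at successor stages and the second at limit stages.

\section{Hiding a tower of classes}

\begin{definition}\label{tower}
Let $\gamma$ be a countable ordinal. A \emph{$\kappa$-tower of length $\gamma$} consists of an increasing sequence of vocabularies $\langle\tau_\xi:\xi\leq\gamma\rangle$, a $\kappa$-class $\C_\xi$ of $\tau_\xi$-structures for each $\xi\leq\gamma$, and a binary symbol ${<_\xi}\in\tau_\xi$ for each $\xi<\gamma$, such that:
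\begin{enumerate}
\item if $\eta\leq\xi$, the $\tau_\eta$-reduct of a member of $\C_\xi$ belongs to $\C_\eta$;
\item if $\gamma\geq\omega$, then in every member of $\C_0$ the relation $<_0$ is a well-ordering of an infinite subset.
\end{enumerate}
For $\xi\leq\gamma$, let $\D_\xi$ consist of the members of $\C_\xi$ in which $<_\eta$ is well-founded for all $\eta<\xi$ and, in case $\xi<\gamma$, $<_\xi$ is ill-founded.
\end{definition}

The classes $\D_\xi$ need not be closed under unions of chains. Nevertheless they can be assembled into a single AEC, with no further models.

\begin{theorem}\label{hide}
For every $\kappa$-tower of length $\gamma$, there is a $\kappa$-class $\K$ such that for all $\lambda\geq\kappa$,
\[
I(\lambda,\K)=\sum_{\xi\leq\gamma}I(\lambda,\D_\xi).
\]
\end{theorem}

We first define $\K$ and establish three lemmas. The theorem is deduced after Lemma \ref{unique}.

The \emph{level} of $R\in\tau_\gamma$ is the least $\xi$ with $R\in\tau_\xi$. For each limit ordinal $\zeta\leq\gamma$, fix a strictly increasing sequence $\langle\zeta[n]:n<\omega\rangle$ cofinal in $\zeta$. To each symbol $R$ of positive level we attach a \emph{key} and new binary symbols $P_{R,n}$ for $n<\omega$:
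\begin{itemize}
\item if $R$ has level $\eta+1$, its key is $<_\eta$ and every $P_{R,n}$ has level $\eta$;
\item if $R$ has limit level $\zeta$, its key is $<_0$ and $P_{R,n}$ has level $\zeta[n]$.
\end{itemize}
We apply the same rule to the new symbols of positive level, and repeat $\omega$ times. Let $\sigma$ be the resulting vocabulary, so $|\sigma|\leq\kappa$. Let $\sigma_\xi$ be the set of its symbols of level at most $\xi$. Each $P_{R,n}$ has strictly smaller level than $R$.

For $R\in\sigma$ of positive level and $\xi\leq\gamma$, the set $\{n:P_{R,n}\in\sigma_\xi\}$ is an ordinal $m(R,\xi)\leq\omega$. Explicitly,
\begin{equation}\label{cases}
m(R,\xi)\text{ is }\begin{cases}\omega&\text{if the level of $R$ is at most $\xi+1$,}\\ 0&\text{if the level of $R$ is a successor above $\xi+1$,}\\ \text{finite}&\text{if the level of $R$ is a limit above $\xi$.}\end{cases}
\end{equation}
If $m(R,\xi)>0$, then the key of $R$ belongs to $\tau_\xi$.

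Let $L_\xi$ consist of $\sigma_\xi$ and the following new symbols, which do not depend on $\xi$: unary $X$ and $O$; an $(n+2)$-ary $F_n$ for each $n<\omega$; and a $(k+1)$-ary $Z_{R,n}$ for each $k$-ary $R\in\sigma$ of positive level and each $n<\omega$.

A \emph{question} in an $L_\xi$-structure $M$ is a pair $q=(R,\bar t)$, where $R\in\sigma$ has positive level and $\bar t$ is a tuple from $|M|$ whose length is the arity of $R$. We do not require $R\in L_\xi$. Put $Z_n(q)=\{z:M\vDash Z_{R,n}(\bar t,z)\}$.

\begin{definition}\label{ximodel}
An $L_\xi$-structure $M$ is a \emph{$\xi$-model} if the following hold.
\begin{enumerate}
\item The set $X^M$ and the sets $Z_n(q)$, for all questions $q$ and $n<\omega$, partition $|M|$. For each $q$, the sets $Z_n(q)$ form a frame over $X^M$, where $F_n(z,s,z')$ means $z'=z+\{s\}$ and $O$ picks out the marked element. The symbols $F_n$ and $O$ hold nowhere else.
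\item $|M|=\bigcup_{k<\omega}U_k^M$. Here $U_0^M=X^M$, and $U_{k+1}^M$ is the union of $U_k^M$ and all $Z_n(R,\bar t)$ with $\bar t$ from $U_k^M$.
\item The symbols of $\tau_\xi$ hold only of tuples from $X^M$. The $\tau_\xi$-structure on $X^M$, called the \emph{core} of $M$, belongs to $\C_\xi$. The relation $<_\eta$ is well-founded for every $\eta<\xi$.
\item For each question $q=(R,\bar t)$ and each $n<m(R,\xi)$, the restriction of $P_{R,n}$ to $Z_{n+1}(q)\times Z_n(q)$ is the graph of a map $p_n$. These maps turn the frame of $q$ into an $m(R,\xi)$-lock whose key is the key of $R$. The symbols $P_{R,n}$ hold nowhere else.
\item The lock of every question $(R,\bar t)$ has a thread. If $R\in\sigma_\xi$, then it has a thread whose value is the truth value of $R(\bar t)$ in $M$.
\end{enumerate}
A $\xi$-model is \emph{terminal} if its core belongs to $\D_\xi$. We let $\K$ be the class of $L_0$-reducts of terminal $\xi$-models, for all $\xi\leq\gamma$.
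\end{definition}

If $\eta\leq\xi$, then the $L_\eta$-reduct of a $\xi$-model is an $\eta$-model. Since cores have size at least $\kappa$, (1) and (2) show that a $\xi$-model has the same size as its core.

The first lemma says that the forgotten symbols can be read back from the locks.

\begin{lemma}\label{read}\leavevmode
\begin{enumerate}
\item If $M$ and $N$ are $\xi$-models and $M\rest L_0\subseteq N\rest L_0$, then $M\subseteq N$.
\item If $M$ is a terminal $\xi$-model, $N$ is a terminal $\eta$-model and $M\rest L_0\subseteq N\rest L_0$, then $\eta\leq\xi$ and $M\rest L_\eta\subseteq N$.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
\item We show by induction on the level of $R\in\sigma_\xi$ that $M$ and $N$ agree about $R(\bar t)$ for all $\bar t$ from $|M|$. For level $0$ this is the hypothesis. Let $R$ have positive level. In $M$, the lock of $(R,\bar t)$ has a thread whose value is the truth value of $R(\bar t)$ in $M$. The two structures agree on $Z_{R,n}$ and $O$, and by induction on every $P_{R,n}$. So the same sequence is a thread, of the same value, of the lock of $(R,\bar t)$ in $N$.

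This is an $\omega$-lock. Its key is $<_\zeta$ for some $\zeta<\xi$, which is well-founded in $N$. By Lemma \ref{lock}(3) and Definition \ref{ximodel}(5), the value of our thread is also the truth value of $R(\bar t)$ in $N$.
\item Suppose $\xi<\eta$. Then $\xi<\gamma$, so $<_\xi$ is ill-founded in $M$. By (1), $M\subseteq N\rest L_\xi$, so $<_\xi$ is ill-founded in $N$. This contradicts Definition \ref{ximodel}(3). Hence $\eta\leq\xi$, and (1) applies to $M\rest L_\eta$ and $N$.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{isaec}
$\K$ is a $\kappa$-class.
\end{lemma}
\begin{proof}
We need only check closure under unions and Definition \ref{kclass}(3).

Let $\langle M_i\rest L_0\rangle$ be a chain, where $M_i$ is a terminal $\xi_i$-model. By Lemma \ref{read}(2) the ordinals $\xi_i$ are nonincreasing. Passing to a final segment, we may assume that they all equal some $\xi$. Then the $M_i$ themselves form a chain. Let $M$ be its union.

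We have $G_n(X^M)=\bigcup_iG_n(X^{M_i})$, and the actions in the various $M_i$ agree because they are given on generators by $F_n$. So, for each question of $M$, the union of its frames is a frame over $X^M$, and the union of its locks is a lock. A thread in some $M_i$ remains a thread in $M$, with the same value. Also $U_k^{M_i}\subseteq U_k^M$, and the core of $M$ belongs to $\C_\xi$. Thus $M$ satisfies Definition \ref{ximodel}, except perhaps for the well-foundedness in (3).

If one of the relations $<_\eta$ with $\eta\leq\xi$ and $\eta<\gamma$ is ill-founded in $M$, take the least such $\eta$. Then $M\rest L_\eta$ is a terminal $\eta$-model. Otherwise $\xi=\gamma$, because the $M_i$ are terminal, and $M$ is a terminal $\gamma$-model. In both cases $M\rest L_0\in\K$.

Now let $N$ be a terminal $\xi$-model and $S\subseteq|N|$. If $\xi<\gamma$, we may assume that $S$ contains an infinite $<_\xi$-descending sequence. For every question $q$ in $N$, fix a thread $\langle z_n(q)\rangle$ as in Definition \ref{ximodel}(5). Call $Y\subseteq|N|$ \emph{closed} if for all $q=(R,\bar t)$ and $n$:
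\begin{enumerate}
\item[(a)] if $Y$ meets $Z_n(q)$, then $\bar t$ is a tuple from $Y$;
\item[(b)] if $\bar t$ is a tuple from $Y$, then $Y\cap Z_n(q)=z_n(q)+G_n(Y\cap X^N)$.
\end{enumerate}
To close a set, one repeatedly adds the elements $z_n(q)+g$ required by (b), and for each element $z_n(q)+g$ already present, the entries of $\bar t$ and the finitely many entries of the sequences in $g$. So every set $Y$ lies in a closed set of size at most $|Y|+\kappa$, and unions of chains of closed sets are closed. Alternate this closure $\omega$ times with Definition \ref{kclass}(3) for $\C_\xi$. We get a closed $Y\supseteq S$ of size $|S|+\kappa$ such that the core of $N$ induces a member of $\C_\xi$ on $Y\cap X^N$. This member lies in $\D_\xi$, since well-foundedness is inherited and the descending sequence has been kept.

Let $M$ be the substructure of $N$ on $Y$. By (a) and (b), it satisfies Definition \ref{ximodel}(1). By (a) and induction on $k$, $U_k^M=Y\cap U_k^N$, which gives (2). For $g\in G_{n+1}(X^M)$ we have
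\[
p_n(z_{n+1}(q)+g)=z_n(q)+\pi_n(g)\quad\text{and}\quad\pi_n(g)\in G_n(X^M),
\]
which gives (4). The threads $\langle z_n(q)\rangle$ give (5). So $M$ is a terminal $\xi$-model, and $M\rest L_0$ is the required substructure.
\end{proof}

The last lemma says that the locks of symbols outside $\sigma_\xi$ carry no information.

\begin{lemma}\label{unique}
Every $\A\in\D_\xi$ is the core of a $\xi$-model. Every isomorphism between the cores of two terminal $\xi$-models extends to an isomorphism between the models.
\end{lemma}
\begin{proof}
For existence, start with $U_0=|\A|$. Interpret $\tau_\xi$ as in $\A$, and let the other symbols of $\sigma_\xi$ be empty. Suppose $\sigma_\xi$ has been interpreted on $U_k$. For each question $(R,\bar t)$ with $\bar t$ from $U_k$ that has not yet been treated, add a new $m(R,\xi)$-lock over $U_0$ with the key of $R$ and with a thread. If $R\in\sigma_\xi$, use Lemma \ref{lock}(1) to make the value of the thread equal to the truth value of $R(\bar t)$. Record the lock in the symbols $Z_{R,n}$, $F_n$, $O$ and $P_{R,n}$, and call the enlarged set $U_{k+1}$. No truth value on $U_k$ is changed by this step. So the union over $k<\omega$ is a $\xi$-model with core $\A$.

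Now let $M$ and $N$ be terminal $\xi$-models, and let $f_0$ be an isomorphism of their cores. We extend it to isomorphisms $f_k$ between the $L_\xi$-structures induced on $U_k^M$ and $U_k^N$. Given $f_k$, let $q=(R,\bar t)$ be a question with $\bar t$ from $U_k^M$ but, if $k>0$, not from $U_{k-1}^M$. Put $q'=(R,f_k(\bar t))$. We claim that the locks of $q$ and $q'$ have threads of the same value. By \eqref{cases} there are three cases.
\begin{itemize}
\item $R\in\sigma_\xi$. Then $R(\bar t)$ and $R(f_k(\bar t))$ have the same truth value, and we apply Definition \ref{ximodel}(5).
\item $R$ has level $\xi+1$. Then $\xi<\gamma$, and both locks are $\omega$-locks with key $<_\xi$. This key is ill-founded because the models are terminal. Each lock has a thread, so Lemma \ref{lock}(4) applies.
\item $R$ has level above $\xi+1$. Then $m(R,\xi)$ is finite. If it is nonzero, then $R$ has limit level, so $\gamma\geq\omega$ and the key is $<_0$. By Definition \ref{tower}(2), this key has descending sequences of every finite length. So Lemma \ref{lock}(5) applies.
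\end{itemize}
By Lemma \ref{lock}(2), the two locks are isomorphic over $f_0$. Let $f_{k+1}$ be the union of $f_k$ and one such isomorphism for each $q$. The frames of these questions partition $U_{k+1}^M\setminus U_k^M$, and similarly in $N$, so $f_{k+1}$ is a bijection. It preserves $Z_{R,n}$, $F_n$, $O$ and the $P_{R,n}\in\sigma_\xi$ by construction. The symbols of $\tau_\xi$ hold only in the core. Hence $f_{k+1}$ is an isomorphism, and $\bigcup_kf_k$ is as required by Definition \ref{ximodel}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{hide}]
$\K$ is a $\kappa$-class by Lemma \ref{isaec}. By Lemma \ref{read}(2), each member of $\K$ is the reduct of exactly one terminal $\xi$-model, for exactly one $\xi$, and isomorphisms in $\K$ are isomorphisms of these expansions. By Lemma \ref{unique}, passing to the core is then a bijection from the isomorphism types of $\K$ to the disjoint union of the isomorphism types of the $\D_\xi$. This bijection preserves cardinality.
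\end{proof}

\section{Amalgamation, tameness and stability}

Baldwin and Shelah \cite{bs} showed how to transform certain AECs into ones with amalgamation. We need a transformation that also controls the spectrum. For classes ordered by substructure, it is enough to allow one more model in which every atomic statement has witnesses for both truth values.

\begin{proposition}\label{monster}
For every $\kappa$-class $\K$ there is a $\kappa$-class $\K^+$ such that
\[
I(\lambda,\K^+)=I(\lambda,\K)+1\qquad\text{for all }\lambda\geq\kappa.
\]
Moreover, $\K^+$ has $AP$, $JEP$ and $NMM$, is $(<\aleph_0)$-tame, and is stable in every $\lambda\geq\kappa$.
\end{proposition}
\begin{proof}
We may assume that the vocabulary $\tau$ of $\K$ is nonempty. The new vocabulary has a unary symbol $B$, and a $(k+1)$-ary symbol $W_{R,i}$ for each $k$-ary $R\in\tau$ and each $i<2$.

For a set $Y$ of size at least $\kappa$, let the universe of $Y^*$ be the disjoint union of $Y$ and the set of all triples $(R,i,\bar a)$, where $R\in\tau$, $i<2$ and $\bar a$ is a tuple from $Y$ of the appropriate length. Interpret $B$ as $Y$, and let $W_{R,i}(\bar a,w)$ hold exactly when $w=(R,i,\bar a)$. For $M\in\K$, let $M^\circ$ be the substructure of $|M|^*$ consisting of $|M|$ and those triples in which $i$ is the truth value of $R(\bar a)$ in $M$. Let $\K^+$ consist of the isomorphic copies of all the structures $M^\circ$ and $Y^*$. The definitions give:
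\begin{enumerate}
\item[(a)] embeddings $M^\circ\to N^\circ$ correspond exactly to embeddings $M\to N$;
\item[(b)] no $Y^*$ embeds into any $N^\circ$;
\item[(c)] for $N\in\K^+$, every injection $B^N\to Y$ extends uniquely to an embedding $N\to Y^*$.
\end{enumerate}
By (a) and (b), a chain in $\K^+$ either comes from a chain in $\K$ or eventually consists of structures of the form $Y^*$. Either way its union is in $\K^+$. Each element of a structure in $\K^+$ is determined by a label and finitely many elements of $B$, so Definition \ref{kclass}(3) passes from $\K$ to $\K^+$. The spectrum is as stated, by (a) and (b) and since $\nr{M^\circ}=\nr{M}$ and $\nr{Y^*}=|Y|$. By (c), $AP$, $JEP$ and $NMM$ reduce to the same properties for sets and injections.

It remains to describe the Galois types. An element $(R,i,\bar a)$ has \emph{label} $(R,i)$ and \emph{entries} $\bar a$. An element of $B$ has no label and is its own only entry. The \emph{pattern} of an element over a set $A$ records its label, the equalities among its entries, and the equalities between its entries and members of $A$. Embeddings preserve patterns, so the Galois type of an element over $A$ determines its pattern over $A$.

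Conversely, let $M\subseteq N,N'$ be in $\K^+$, and let $a\in|N|$ and $b\in|N'|$ have the same pattern over $|M|$. Choose injections of $B^N$ and $B^{N'}$ into one set $Y$ which are the identity on $B^M$ and send the entries of $a$ and of $b$ to the same tuple. Their extensions from (c) agree on $M$ and identify $a$ with $b$. So Galois types over $M$ correspond to patterns over $|M|$. There are at most $\nr{M}+\kappa$ patterns, which gives stability. Two distinct patterns differ over the finitely many elements of $M$ that occur as entries in either, which gives tameness.
\end{proof}

\section{Lower bound for monotonicity}

\begin{theorem}\label{main1}
Let $\kappa$ be an infinite cardinal, $1\leq\alpha<\omega_1$ and $\delta=\varphi_\alpha(\kappa)$. There is an AEC $\K$, ordered by substructure, such that $\ls=\kappa$ and
\[
I(\lambda,\K)=\begin{cases}2^\lambda&\text{if }\kappa\leq\lambda\leq\delta,\\ \delta&\text{if }\lambda>\delta.\end{cases}
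\]
Moreover, $\K$ has $AP$, $JEP$ and $NMM$, is $(<\aleph_0)$-tame, and is stable in every $\lambda\geq\kappa$.
\end{theorem}
\begin{proof}
By Theorem \ref{hide} and Proposition \ref{monster}, it suffices to find a $\kappa$-tower for which $\sum_\xi I(\lambda,\D_\xi)$ has the displayed values. Let $\gamma=\omega\cdot\alpha$, and let $\langle\delta_\xi\rangle$ be as in Lemma \ref{fixed}, so that $\delta_\gamma=\delta$.

\emph{The tower.} The vocabulary $\tau_\xi$ contains unary symbols $c_i$ for $i<\kappa$. For each $\eta\leq\xi$ with $\eta<\gamma$, it contains unary symbols $A_\eta,Q_\eta$ and a binary symbol $<_\eta$, together with binary symbols $E_\eta,r_\eta$ when $\eta$ is a successor. Let $\C_\xi$ consist of the $\tau_\xi$-structures which satisfy the following, for all such $\eta$.
\begin{enumerate}
\item $<_\eta$ is a linear order on $A_\eta$, $Q_\eta\subseteq A_\eta$, and $A_\zeta\subseteq A_\eta$ for $\zeta<\eta$.
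\item The $c_i$ are singletons which list $A_0$ in strictly $<_0$-increasing order.
\item If $\eta=\zeta+1$, then $r_\eta$ is a function from $A_\eta$ to $(A_\zeta,<_\zeta)$, and $E_\eta$ is a relation on $A_\eta$ ranked by $r_\eta$.
\item If $\eta$ is a limit, then $A_\eta=\bigcup_{\zeta<\eta}A_\zeta$.
\item If $\xi=\gamma$, then the universe is $\bigcup_{\zeta<\gamma}A_\zeta$.
\end{enumerate}
These conditions are preserved by unions of chains and by elementary substructures, and (2) makes the size at least $\kappa$. So each $\C_\xi$ is a $\kappa$-class. Both requirements of Definition \ref{tower} hold, the second by (2).

\emph{Upper bounds.} In a member of $\D_\xi$ we have $|A_\eta|\leq\delta_\eta$ for all $\eta\leq\xi$ with $\eta<\gamma$. This follows by induction on $\eta$, using (2) at $0$ and (4) at limits. If $\eta=\zeta+1$, then $<_\zeta$ is a well-ordering of type less than $\delta_\zeta^+$, and Fact \ref{collapse} gives $|A_\eta|<\beth_{\delta_\zeta^+}=\delta_\eta$.

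By (5), members of $\D_\gamma$ have size at most $\delta$. Let $\lambda>\delta$ and $\xi<\gamma$. A member of $\D_\xi$ of size $\lambda$ consists of a structure on $A_\xi$ and $\lambda$ further points which occur in no relation. Hence $I(\lambda,\D_\xi)\leq2^{\delta_\xi}<\delta$. The sum over $\xi\leq\gamma$ is therefore at most $\delta$. For $\kappa\leq\lambda\leq\delta$ the sum is at most $2^\lambda$.

\emph{A member of $\D_\gamma$ of size $\delta$.} We choose the sets $A_\eta$ recursively, starting with $A_0=\kappa$ and taking unions at limits. Write $\mu_\eta=|A_\eta|$. Let $<_0$ be the usual order on $\kappa$. For $\eta>0$ let $<_\eta$ be a well-ordering of $A_\eta$ of type $\mu_\eta\cdot\omega$. If $<_\zeta$ has type $\beta$, let $(A_{\zeta+1},E_{\zeta+1})$ be a copy of $(V_\beta,\in)$ whose universe contains $A_\zeta$, and let $r_{\zeta+1}$ be its rank function. This is possible since $|V_\beta|\geq|\beta|=\mu_\zeta$. Let all $Q_\eta$ be empty. We obtain $\A\in\D_\gamma$, and we denote its size by $\mu_\gamma$.

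For $\zeta>0$ we have $\mu_{\zeta+1}=\beth_{\mu_\zeta\cdot\omega}>\beth_{\mu_\zeta}$, and $\langle\mu_\eta:\eta\leq\gamma\rangle$ is continuous. As in Lemma \ref{fixed}, the cardinals $\mu_{\omega\cdot\beta}$ for $1\leq\beta\leq\alpha$ form a strictly increasing sequence of beth fixed points above $\kappa$. So $\mu_\gamma\geq\varphi_\alpha(\kappa)$, and hence $\mu_\gamma=\delta$.

\emph{Lower bounds.} Let $\kappa\leq\lambda\leq\delta$, and take an elementary substructure $\A'$ of $\A$ of size $\lambda$. It belongs to $\D_\gamma$. For each $Q\subseteq|\A'|$, reinterpreting every $Q_\eta$ as $Q\cap A_\eta$ gives a member of $\D_\gamma$. An isomorphism between two of these structures fixes each well-ordered set $A_\eta$ pointwise, so it is the identity. Therefore $I(\lambda,\D_\gamma)=2^\lambda$.

Let $\lambda>\delta$ and $\xi<\gamma$. Take the $\tau_{\xi+1}$-reduct of $\A$, reverse $<_{\xi+1}$, add $\lambda$ new points which occur in no relation, and let $Q_\xi$ be any subset of $A_\xi$. The result belongs to $\D_{\xi+1}$. Different choices of $Q_\xi$ give nonisomorphic structures, since $(A_\xi,<_\xi)$ is rigid. So $I(\lambda,\D_{\xi+1})\geq2^{\mu_\xi}$. The supremum of these cardinals over $\xi<\gamma$ is $\delta$.
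\end{proof}

In these examples the eventual number of models is large. A tower of length $1$ makes it smaller than the Hanf number. Its first class ranks an extensional relation by an ordinal below $(2^\kappa)^+$ which is coded with $\kappa$ predicates. We take this construction from \cite[VII.5.5]{sh90} and \cite[Proposition 4.1 and Lemma 4.2]{leung}.

\begin{theorem}\label{main2}
Let $\kappa$ be an infinite cardinal, $\kappa^+\leq\beta<(2^\kappa)^+$ and $\rho=\beth_\beta$. There is an AEC $\K$, ordered by substructure, such that $\ls=\kappa$ and
\[
I(\lambda,\K)=\begin{cases}2^\lambda&\text{if }\kappa\leq\lambda<\beth_{\rho^+},\\ 2^\rho&\text{if }\lambda\geq\beth_{\rho^+}.\end{cases}
\]
Here $2^\rho<h(\kappa)<\beth_{\rho^+}$. Moreover, $\K$ has $AP$, $JEP$ and $NMM$, is $(<\aleph_0)$-tame, and is stable in every $\lambda\geq\kappa$.
\end{theorem}
\begin{proof}
The inequalities hold because $2^\rho=\beth_{\beta+1}$ and $\rho>\beth_{\kappa+2}\geq(2^\kappa)^+$. As before, it suffices to give a $\kappa$-tower. Choose distinct sets $s_i\subseteq\kappa$ for $i<\beta$.

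Let $\tau_0$ have unary symbols $A$ and $S_j$ for $j<\kappa$, and binary symbols $E_0$ and $<_0$. Let $\C_0$ consist of the structures of size at least $\kappa$ in which:
\begin{enumerate}
\item all relations hold only of tuples from $A$, and $<_0$ is a linear order on $A$;
\item for each $x\in A$ there is $i(x)<\beta$ with $\{j<\kappa:S_j(x)\}=s_{i(x)}$;
\item $E_0$ is a relation on $A$ ranked by $x\mapsto i(x)$.
\end{enumerate}
Let $\tau_1$ add a unary symbol $Q$ and binary symbols $E_1$ and $r$. Let $\C_1$ consist of the expansions of members of $\C_0$ in which $r$ is a function from the universe to $(A,<_0)$, and $E_1$ is a relation on the universe ranked by $r$. Both classes are closed under unions of chains and under elementary substructures of size at least $\kappa$. So they form a $\kappa$-tower of length $1$. By Fact \ref{collapse}, we always have $|A|\leq\rho$.

Let $\lambda>\rho$. A member of $\D_0$ of size $\lambda$ is determined by its restriction to $A$, so $I(\lambda,\D_0)\leq2^\rho$. Equality holds: the rigid structure $(V_\beta,\in)$ can serve as $(A,E_0)$, and there are $2^\rho$ ill-founded linear orders on its universe.

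In a member of $\D_1$, the order $<_0$ is a well-ordering of type less than $\rho^+$. So by Fact \ref{collapse} the member has size less than $\beth_{\rho^+}$. Conversely, let $\kappa\leq\lambda<\beth_{\rho^+}$, and choose an ordinal $\varepsilon\in[\rho,\rho^+)$ with $\beth_\varepsilon\geq\lambda$. Take $V_\varepsilon$ as the universe and $V_\beta$ as $A$, let $E_0$ and $E_1$ be membership, and let $<_0$ have type $\varepsilon$. The rank functions determine the $S_j$ and $r$, and we get a member of $\D_1$. An elementary substructure of size $\lambda$ is again in $\D_1$, and its reduct to $E_1$ is rigid. Varying $Q$ on it shows that $I(\lambda,\D_1)=2^\lambda$.
\end{proof}

Define the \emph{Hanf number for monotonicity} $\mon(\kappa)$ as the least cardinal $\theta$ such that, for every AEC $\K$ with $\ls\leq\kappa$, the function $I(\cdot,\K)$ is nondecreasing on the cardinals $\geq\theta$. If there is no such cardinal, put $\mon(\kappa)=\infty$.

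\begin{corollary}
Let $\kappa$ be an infinite cardinal. The following hold in ZFC, and remain true if only $(<\aleph_0)$-tame AECs with $AP$, $JEP$ and $NMM$ that are stable in all cardinals $\geq\kappa$ are considered.
\begin{enumerate}
\item $\mon(\kappa)\geq\varphi_{\omega_1}(\kappa)$. In particular, Morley's conjecture for AECs fails with the threshold $h(\kappa)$, and with every threshold obtained from $\kappa$ by iterating $h$ countably many times.
\item For no $\theta<\varphi_{\omega_1}(\kappa)$ does the maximal number of models in all $\lambda\in[\kappa,\theta]$ imply that the spectrum of an AEC with $\ls=\kappa$ is unbounded.
\item For every $\theta<\beth_{h(\kappa)}$, some AEC with $\ls=\kappa$ has the maximal number of models in all $\lambda\in[\kappa,\theta]$, and fewer than $h(\kappa)$ models in every sufficiently large cardinal.
\end{enumerate}
\end{corollary}
\begin{proof}
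The class of Theorem \ref{main1} has a bounded spectrum and satisfies $I(\delta,\K)=2^\delta>\delta=I(\delta^+,\K)$. Letting $\alpha$ range over the nonzero countable ordinals gives (2) and the inequality in (1). The cardinals below any beth fixed point are closed under $h$, so the countable iterates of $h$ starting at $\kappa$ stay below $\varphi_{\omega_1}(\kappa)$. For (3), let $\beta$ tend to $(2^\kappa)^+$ in Theorem \ref{main2}.
\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}
\item In a large model, the first ill-founded key and everything of lower level stay visible. This is why the spectra above do not drop to $1$. Our examples do not remove the continuum hypothesis from the counterexample to categoricity transfer in \cite{oaiCH}.
\item Definition \ref{ximodel}(5) asserts the existence of an infinite sequence, so it is not on its face a condition of $L_{\kappa^+,\omega}$. It is compatible with the AEC axioms because a thread of a substructure is still a thread in every extension.
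\end{enumerate}
\end{remark}

\begin{ques}
Is $\mon(\kappa)<\infty$? If so, is $\mon(\aleph_0)$ equal to $\varphi_{\omega_1}(\aleph_0)$?
\end{ques}

\end{document}
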